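\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ul}{\underline{\lambda}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
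\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Largest eigenvalue of Gaussian networks up to criticality]{Large deviations for the largest eigenvalue of Gaussian networks with at most logarithmic average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1$ be the largest eigenvalue of the Erd\H{o}s--R\'enyi graph $\cG_{n,p}$ with i.i.d.\ Gaussian edge weights. Its upper tail was determined by Ganguly and Nam for constant $np$, and by Augeri and Basak for $\log n\ll np\ll n$. We treat the whole remaining range $n^{-O(1)}\le np=O(\log n)$, including the critical regime $np\asymp\log n$.
\begin{enumerate}
\item (Upper tail probabilities and structure theorem): We find an explicit $\psi$ such that, for $\lambda$ above the typical value,
$$\P(\lambda_1\ge\lambda\sqrt{\log n})=n^{-\psi(\lambda)+o(1)}.$$
In the critical regime the deviation is caused either by one vertex of large weighted degree, or by a bounded clique with uniformly heavy edges whose vertices all have an excess weighted degree.
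\item (Lower tail probabilities): Between the edge of the semicircle law and the typical value, the same function is negative and
$$\P(\lambda_1\le\lambda\sqrt{\log n})=\exp\big(-n^{-\psi(\lambda)+o(1)}\big).$$
\end{enumerate}
Both tail estimates extend to centered sub-Gaussian weights whose two tails have limiting Gaussian rates. For bounded weights this confirms a prediction of Augeri and Basak. The main step shows that every outlier is certified by a connected set of boundedly many vertices.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

How unlikely is it for the largest eigenvalue of a random matrix to be far from its typical position, and what does the matrix look like when this happens? For the Gaussian ensembles the first question was answered in \cite{BDG} using the joint density of the eigenvalues. For dense matrices with sub-Gaussian entries, a theory based on spherical integrals was developed in \cite{GH,AGH,CDG}. Sparse matrices behave differently, because a few vertices can create an outlier. For adjacency matrices of sparse Erd\H{o}s--R\'enyi graphs this was studied in \cite{BBG,Basak}.

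This article concerns the graph $\cG_{n,p}$ with independent weights on its edges. For Gaussian weights and constant average degree $np$, Ganguly and Nam \cite{GN} proved that the largest eigenvalue is typically $(1+o(1))\sqrt{2\log n}$ and found the exponents of both tails. Their upper tail is governed by a bounded clique with heavy edges. Ganguly, Hiesmayr and Nam \cite{GHN} treated Weibull weights, again for constant $np$. In both works the light edges are spectrally negligible, and the heavy ones form small components.

At the other end, Augeri and Basak \cite{AB} determined the upper tail for sub-Gaussian weights when $\log n\ll np\ll n$. There a vertex of large degree competes with a clique of diverging size. The speed is $np$, so the location of either structure carries no entropy.

Between these regimes lies the transition at $np\asymp\log n$. For bounded weights, the typical value of the largest eigenvalue there was found by Alt, Ducatez and Knowles \cite{ADK} and by Tikhomirov and Youssef \cite{TY}. Augeri and Basak \cite[Section 1.2]{AB} predicted the upper tail for bounded weights in the part of this regime that has no typical outliers. To our knowledge the tail exponents for Gaussian weights were not known anywhere in the range $1\ll np=O(\log n)$. At criticality the bulk of the spectrum has the same order as the deviation, while the entropy of the location has the same order as the speed. So the simplifications available at either end are both lost.

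We determine both tails throughout this range, and below it.

\subsection{Setup and main results}
Let $X$ be the adjacency matrix of $\cG_{n,p}$, which we identify with the graph. Let $Y$ be an independent symmetric matrix whose entries above the diagonal are i.i.d.\ copies of a random variable $\xi$. Put
$$Z_{ij}=X_{ij}Y_{ij},\qquad L=\log n,\qquad H=Z/\sqrt L .$$
We write $\lambda_1(A)$ for the largest eigenvalue of a symmetric matrix $A$, and $A_T$ for its principal submatrix on a set $T$. Throughout, $p=p(n)$ satisfies
\begin{equation}\label{eq:p}
\frac{np}{\log n}\to b\in[0,\infty),\qquad \frac{\log(1/p)}{\log n}\to a\in[1,\infty).
\end{equation}
Thus $a=1$ whenever $b>0$. The bulk of the spectrum of $H$ fills $[-2\sqrt b,2\sqrt b]$. For $\lambda>2\sqrt b$ define
\begin{equation}\label{eq:m}
m=m_b(\lambda):=\frac{2}{\lambda+\sqrt{\lambda^2-4b}},\qquad \sigma:=\frac\lambda m .
\end{equation}
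Here $m$ is the Stieltjes transform of the semicircle law of variance $b$. We have $\lambda=m^{-1}+bm$ and $\sigma=b+m^{-2}$.

We first take $\xi$ to be a standard Gaussian. The cost for a row of $H$ to have squared norm at least $s$ is
\begin{equation}\label{eq:cG}
c_b(s)=\frac s2-\frac32b^{2/3}s^{1/3}+b\quad(s\ge b),\qquad c_b(s)=0\quad(0\le s\le b).
\end{equation}
Let $U_1:=c_b(\sigma)$ and, for $k\ge2$,
\begin{equation}\label{eq:U}
U_k:=\min_{b\le s\le\sigma}\Big\{\frac{k}{4(k-1)}(\lambda-ms)^2+k\,c_b(s)\Big\}.
\end{equation}
Finally, put $\chi(k):=a\binom k2-k$ and
\begin{equation}\label{eq:psi}
\psi(\lambda):=\begin{cases}
\displaystyle\min_{k\ge1}\{\chi(k)+U_k\}& \text{if } b>0,\\[6pt]
\displaystyle\min_{k\ge2}\{\chi(k)+U_k\}=\min_{k\ge2}\Big\{a\binom k2-k+\frac{k}{k-1}\frac{\lambda^2}{4}\Big\}& \text{if } b=0.
\end{cases}
\end{equation}

\begin{theorem}[Upper tail probabilities]\label{thm:upper}
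Assume \eqref{eq:p} and let $\xi$ be a standard Gaussian. For every $\lambda>2\sqrt b$,
$$\lim_{n\to\infty}-\frac1{\log n}\log\P\big(\lambda_1(Z)\ge\lambda\sqrt{\log n}\big)=\max\{\psi(\lambda),0\}.$$
\end{theorem}

\begin{remark}[The range of $p$]
For $a=1$, $b=0$ and $\lambda^2=2(1+\delta)$, formula \eqref{eq:psi} is the exponent of \cite[Theorem 1.1]{GN}. That exponent is therefore valid whenever $n^{-o(1)}\le np=o(\log n)$, and it changes when $np\asymp\log n$. Every sequence $p\to0$ that is bounded below by a power of $n$ has a subsequence satisfying either \eqref{eq:p} or $np\gg\log n$. So Theorem \ref{thm:upper} and \cite{AB} together cover all such sequences.
\end{remark}

The term $k=1$ in \eqref{eq:psi} describes one vertex of weighted degree $\sigma$, and the other terms describe cliques. The next result makes this precise. Let $\cM(\lambda)$ be the set of minimizers in \eqref{eq:psi}. For $k\ge2$ let $\sigma_k$ be the minimizer in \eqref{eq:U}, which is unique by strict convexity, and let $\alpha_k:=(\lambda-m\sigma_k)/(k-1)$. Put $\sigma_1:=\sigma$ and $\cU_\lambda:=\{\lambda_1(H)\ge\lambda\}$.

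\begin{theorem}[Structure theorem]\label{thm:structure}
In the setting of Theorem \ref{thm:upper}, suppose that $\psi(\lambda)>0$. If $b=0$, suppose also that $2\notin\cM(\lambda)$. Fix $\e>0$. Conditionally on $\cU_\lambda$, with probability tending to one there are $k\in\cM(\lambda)$ and a clique $K$ of $X$ with $k$ vertices such that
$$\big||H_{ij}|-\alpha_k\big|\le\e\quad(i\neq j\in K),\qquad \Big|\sum_{j\notin K}H_{ij}^2-\sigma_k\Big|\le\e\quad(i\in K),$$
and every clique of $X$ with at least four vertices is contained in $K$.
\end{theorem}

If $b>0$ then $c_b'(b)=0$, so $\sigma_k>b$. Every vertex of the clique thus has more than the typical weighted degree outside it. If $b=0$ then $\sigma_k=0$ for $k\ge2$. In that case the theorem controls the weight of every edge of the clique for all the stated $\lambda$, whereas the corresponding result of \cite{GN} is an averaged estimate for large $\lambda$.

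We turn to the lower tail. Let $b_*:=(2-3\cdot2^{-2/3})^{-1}\approx9.08$, so that $c_b(2b)=b/b_*$. For $0<b<b_*$ let $s_*>2b$ solve $c_b(s_*)=1$. Define
$$\lambda_*:=\begin{cases}\sqrt{2\max\{2-a,0\}}& \text{if } b=0,\\ s_*/\sqrt{s_*-b}& \text{if } 0<b<b_*,\\ 2\sqrt b& \text{if } b\ge b_*.\end{cases}$$

\begin{theorem}[Lower tail probabilities]\label{thm:lower}
Assume \eqref{eq:p} and let $\xi$ be a standard Gaussian. Then
$$\lim_{n\to\infty}\frac1{\log n}\log\log\frac1{\P(\lambda_1(Z)\le\lambda\sqrt{\log n})}=\begin{cases}-\psi(\lambda)& \text{if } 2\sqrt b<\lambda<\lambda_*,\\ 1& \text{if } 0<\lambda<2\sqrt b.\end{cases}$$
In the first case $-\psi(\lambda)$ is positive. It equals $1-c_b(\sigma)$ if $b>0$ and $2-a-\lambda^2/2$ if $b=0$.
\end{theorem}

\begin{corollary}\label{cor:lln}
In the same setting, $\lambda_1(Z)/\sqrt{\log n}\to\lambda_*$ in probability.
\end{corollary}

Both tail estimates come from one statement about general weights. Suppose that $\E\xi=0$, $\E\xi^2=1$ and
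\begin{equation}\label{eq:tails}
\lim_{t\to\infty}t^{-2}\log\P(\pm\xi>t)=-\frac1{2\beta_\pm}\qquad\text{for some }\beta_+,\beta_-\in[0,\infty),
\end{equation}
where $1/0=\infty$. Let $\beta:=\max\{\beta_+,\beta_-\}$ and $M(t):=\E e^{t\xi^2}-1$. Put $g(0)=0$, $g(\pm x)=x^2/(2\beta_\pm)$ for $x>0$, and
\begin{equation}\label{eq:c}
c_b(s):=\sup_{0\le t<1/(2\beta)}\{ts-bM(t)\}.
\end{equation}
For Gaussian weights this is \eqref{eq:cG}. If $b+\beta>0$, then $c_b$ is finite, continuous, nondecreasing and unbounded, and it vanishes on $[0,b]$.

A \emph{configuration} on a finite vertex set is a pair $(A,s)$, where $A$ is a symmetric matrix with zero diagonal and $s$ is a nonnegative vector. Its \emph{energy} is
$$\cE(A,s):=\sum_{i<j}g(A_{ij})+\sum_ic_b(s_i).$$
It is \emph{admissible} if $\lambda_1(A+m\diag s)\ge\lambda$. Let $J_k$ be the infimum of the energy over admissible configurations on $k$ vertices, and put
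$$\Psi(\lambda):=\min_{k\ge2}\{\chi(k)+J_k\}.$$

\begin{theorem}[General weights]\label{thm:general}
Assume \eqref{eq:p}, and let $\xi$ have mean zero and variance one and satisfy \eqref{eq:tails}. Suppose that $b+\beta>0$. For every $\lambda>2\sqrt b$,
$$\P\big(\lambda_1(Z)<\lambda\sqrt{\log n}\big)=\exp\big(-n^{-\Psi(\lambda)+o(1)}\big),$$
and the same holds with $\le$ in place of $<$. In particular, $\P(\cU_\lambda)=n^{-\max\{\Psi(\lambda),0\}+o(1)}$. For standard Gaussian weights, $\Psi=\psi$.
\end{theorem}

\begin{remark}[Bounded weights]
If $\beta=0$ and $b>0$, finite energy forces $A=0$. So $\Psi(\lambda)=c_b(\sigma)-1$, which is continuous in $\lambda$. Since $c_b(s)=b\,c_1(s/b)$, we obtain for $x>2$
$$\lim_{n\to\infty}-\frac1{np}\log\P\big(\lambda_1(Z)\ge x\sqrt{np}\big)=\max\Big\{c_1\Big(\frac{x}{m_1(x)}\Big)-\frac1b,\,0\Big\}.$$
This is the formula predicted in \cite[Section 1.2]{AB} for bounded weights and $b>1/c_1(2)$, now for every $b>0$. The model of \cite{AB} allows diagonal entries, but bounded ones move $\lambda_1(Z)$ by only $O(1)$.
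\end{remark}

Our results identify exponents and not prefactors. They make no claim at the single point $\lambda=2\sqrt b$, where the exponents can jump.

\subsection{Organization of the article}
Section \ref{s:ideas} outlines the proofs. Section \ref{s:det} contains the deterministic tools and solves the Gaussian variational problem. Sections \ref{s:lb} and \ref{s:ub} prove the two bounds for the upper tail. Theorem \ref{thm:structure} is proved in Section \ref{s:structure}. Section \ref{s:lower} treats the lower tail and completes the proof of Theorem \ref{thm:general}. Two standard estimates are in the appendix. Unless stated otherwise we work under the hypotheses of Theorem \ref{thm:general}, and $n$ is large.

\section{Key ideas of the proofs}\label{s:ideas}

\noindent\textit{Upper tail lower bound:} Suppose that a bounded set of vertices carries the weights $A$, and that its $i$th vertex sends edges of total squared weight $s_i$ to the rest of the graph. Eliminating the rest replaces $A$ by approximately $A+m\diag s$. This Schur complement picture, and the function $c_1$, appear in \cite{AB}. We plant a minimizing configuration on a clique. The only spectral input is the semicircle law, which holds with exponentially high probability. The same argument therefore also bounds the lower tail from above.

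\medskip
\noindent\textit{Upper tail upper bound:} We cannot discard the light edges as in \cite{GN}. Nor can we afford a union bound over the location of the eigenvector as in \cite{AB}. Call a vertex atypical if it has a heavy edge or an excess weighted degree. The nonbacktracking estimate of Benaych-Georges, Bordenave and Knowles \cite{BBK} shows that the typical vertices create no outlier. A partition of unity then confines any outlier to a bounded distance from the atypical vertices. Each component of this neighborhood is a bounded connected set with trees of typical vertices attached, and the trees can be removed at the price of the term $m\diag s$. What remains is a bounded connected \emph{witness}. Because it is connected, a union bound over witnesses has the correct entropy.

\medskip
\noindent\textit{Reduction to cliques:} Ganguly and Nam \cite[Proposition 3.1]{GN} use the argument of Motzkin and Straus \cite{MS} to show that cliques are optimal; for unweighted graphs this goes back to Nikiforov \cite{Nik}. We extend the argument to include the diagonal term and two different tails. For Gaussian weights, a second variation shows that the optimal clique is uniform.

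\medskip
\noindent\textit{Lower tail:} Witnesses exist simultaneously for all principal submatrices. So isolating one vertex of each witness removes all outliers. Each isolated vertex costs only a factor $e^{-O(\log n)}$.

\section{Spectral theory of weighted graphs}\label{s:det}

\subsection{Reduction to cliques}
Adding isolated vertices shows that $J_k\le J_{k-1}\le J_1=c_b(\sigma)<\infty$. Also, $\chi$ is strictly increasing on $\{2,3,\dots\}$ and tends to infinity. We will need to vary the parameters $(b,\lambda,\beta_+,\beta_-)$ in the definitions of $m$, $g$ and $c_b$. When doing so we keep $M$ and the range of $t$ in \eqref{eq:c} fixed.

\begin{lemma}\label{lem:lsc}
Consider a sequence of parameters converging to $(b,\lambda,\beta_+,\beta_-)$, and corresponding admissible configurations on $k$ vertices with bounded energies. A subsequence converges to an admissible configuration whose energy is at most the lower limit of the energies. In particular $J_k$ is attained, and $J_k$ and $\Psi$ are lower semicontinuous in the parameters.
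\end{lemma}

\begin{proof}
The functions $g$ and $c_b$ are jointly lower semicontinuous in their arguments and parameters. They tend to infinity uniformly over bounded sets of parameters. Admissibility is a closed condition. Finally, only finitely many $k$ matter in $\Psi$, since $J_k\ge0$ and $\chi(k)\to\infty$.
\end{proof}

\begin{proposition}\label{prop:MS}
Let $(A,s)$ be an admissible configuration of finite energy, with $A$ supported on the edges of a graph $F$ of clique number $k$. There is an admissible configuration $(A',s')$ on at most $k$ vertices such that $\sum_{i<j}g(A'_{ij})\le\sum_{i<j}g(A_{ij})$ and $s'$ is a subfamily of $s$. In particular, $\cE(A,s)\ge J_k$.
\end{proposition}

\begin{proof}
Write a unit top eigenvector of $A+m\diag s$ as $u_i=\varsigma_i\sqrt{w_i}$ with $\varsigma_i=\pm1$. Let $\beta_{ij}=\beta_+$ if $\varsigma_i=\varsigma_j$, and $\beta_{ij}=\beta_-$ otherwise. Put
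$$E=\sum_{i<j}g(A_{ij}),\qquad Q(w)=\sum_{\{i,j\}\in E(F)}2\beta_{ij}w_iw_j.$$
We have $A_{ij}u_iu_j\le(2\beta_{ij}g(A_{ij})w_iw_j)^{1/2}$, with equality when the left side is positive. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:MS}
\lambda\le2\sqrt{EQ(w)}+m\sum_is_iw_i .
\end{equation}
Suppose that $i,j$ are distinct nonadjacent vertices in the support of $w$. Then $Q$ is affine in $(w_i,w_j)$, so we can move the mass $w_i+w_j$ onto one of them without decreasing $Q$. Assign the larger of $s_i,s_j$ to that vertex and delete the other vertex. This preserves \eqref{eq:MS}. Repeating the step, we arrive at a probability vector $w$ on a clique, and at a subfamily $s'$ of $s$.

On this clique let $u_i=\varsigma_i\sqrt{w_i}$ and $A'_{ij}=2\beta_{ij}u_iu_j\sqrt{E/Q(w)}$, with $A'=0$ if $Q(w)=0$. Then $\sum_{i<j}g(A'_{ij})\le E$ and $u^\top A'u=2\sqrt{EQ(w)}$. So $(A',s')$ is admissible.
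\end{proof}

\begin{corollary}\label{cor:b0}
If $b=0$ and $k\ge2$, then $J_k$ has a minimizer with $s=0$.
\end{corollary}

\begin{proof}
Here $m=1/\lambda$ and $c_0(s)=s/(2\beta)$. Take a minimizer with top eigenvector $u$. Replace each $s_i$ by zero and attach to $i$ a new leaf $i'$, with weight $A_{ii'}=\pm\sqrt{s_i}$ of the cheaper sign. The energy is unchanged. Extending $u$ by $u_{i'}=A_{ii'}u_i/\lambda$ shows that the new configuration is admissible. Its graph has clique number at most $k$, so Proposition \ref{prop:MS} applies.
\end{proof}

\subsection{The variational problem for Gaussian weights}

\begin{proposition}\label{prop:gauss}
Let $\xi$ be a standard Gaussian.
\begin{enumerate}
\item[(i)] $J_2=J_1=U_1$, and $J_k=\min\{U_1,\dots,U_k\}$ for all $k$. Moreover, $\Psi=\psi$.
\item[(ii)] If $b>0$, every minimizer for $J_2$ has $A=0$ and $\max\{s_1,s_2\}=\sigma$.
\item[(iii)] If $k\ge3$ and $J_k<J_{k-1}$, the only minimizer for $J_k$ with nonnegative entries is given by $A_{ij}=\alpha_k$ $(i\ne j)$ and $s_i=\sigma_k$.
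\end{enumerate}
\end{proposition}

\begin{proof}
Replacing the entries of $A$ by their absolute values preserves the energy and admissibility, so assume that they are nonnegative. For $k\ge2$, configurations with constant entries show that $J_k\le U_k$. Write $x_i=\lambda-ms_i$.

\medskip
\noindent\textbf{Two vertices.} If some $x_i\le0$, the energy is at least $U_1$, and equality forces $A=0$ and $\max s_i=\sigma$. Otherwise admissibility gives $A_{12}^2\ge x_1x_2$, and we may raise each $s_i$ to at least $b$ at no cost. The energy is then at least
$$\Phi:=\tfrac12x_1x_2+c_b(s_1)+c_b(s_2),\qquad b\le s_i<\sigma.$$
If $b=0$, then $\Phi=\lambda^2/2+s_1s_2/(2\lambda^2)\ge U_1$.

Let $b>0$. Write $s_i=b(1+\zeta_i)^3$ and $\sigma=b(1+\zeta)^3$, so that $0\le\zeta_i<\zeta$. Let $P(z)=3+3z+z^2$. Using $m^2=1/(\sigma-b)$ and $2c_b(b(1+z)^3)=b(zP(z)-3z)$, we find
$$\frac2b(\Phi-U_1)=\frac{\zeta_1\zeta_2}{\zeta}\,\frac{P(\zeta_1)P(\zeta_2)}{P(\zeta)}-3(\zeta_1+\zeta_2-\zeta).$$
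This is positive if $\zeta_1+\zeta_2<\zeta$. Otherwise it is positive because
$$P(\zeta_1)P(\zeta_2)\ge3P(\zeta_1+\zeta_2)\ge3P(\zeta),\qquad \zeta_1\zeta_2>\zeta(\zeta_1+\zeta_2-\zeta).$$
This proves (ii) and $J_2=U_1$.

\medskip
\noindent\textbf{At least three vertices.} Suppose that $J_k<J_{k-1}$. Let $(A,s)$ be a minimizer and $u\ge0$ a unit top eigenvector. Every $u_i$ is positive, since otherwise a vertex could be deleted. Every $x_i$ is positive, since $J_k<J_1$. The matrix $A$ minimizes $\sum A_{ij}^2$ subject to $u^\top Au\ge\sum x_iu_i^2$. Hence this constraint is an equality, the top eigenvalue is $\lambda$, and $A_{ij}=\theta u_iu_j$ for some $\theta>0$. The eigenvalue equation reads $\theta(1-u_i^2)=x_i$. Thus
$$\theta=\frac1{k-1}\sum_ix_i,\qquad y_i:=\theta-x_i>0,\qquad A_{ij}=\sqrt{y_iy_j},$$
and the energy equals
$$\Phi(x)=\frac14\Big[\frac{(\sum_ix_i)^2}{k-1}-\sum_ix_i^2\Big]+\sum_ic_b\Big(\frac{\lambda-x_i}m\Big).$$
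Conversely, for every nearby $x$ with all $x_i\le\lambda$, these formulas define an admissible configuration with eigenvector $(\sqrt{y_i})$. So $x$ is a local minimizer of $\Phi$ on $\{x_i\le\lambda\text{ for all }i\}$.

If $b=0$, then $\Phi$ is strictly concave in each variable. Hence $x_i=\lambda$ for all $i$.

Let $b>0$. Decreasing $x_i$ is always allowed, so $\partial_i\Phi=y_i/2-c_b'(s_i)/m\le0$. Therefore $s_i>b$, the minimizer is interior, and $\partial_i\Phi=0$. Since $c_b'(s)=\frac12(1-(b/s)^{2/3})$, this says that $ms_i=G(y_i)$, where $G(y):=mb(1-my)^{-3/2}$. Consequently
$$G(y_i)-y_i=\lambda-\theta\quad\text{for all }i,$$
and the Hessian condition is
\begin{equation}\label{eq:hess}
\frac{(\sum_iv_i)^2}{k-1}+\sum_i\Big(\frac1{G'(y_i)}-1\Big)v_i^2\ge0\qquad\text{for all }v\in\R^k.
\end{equation}
Suppose that the $y_i$ are not all equal. As $G$ is strictly convex, they take exactly two values $y_-<y_+$, and $G'$ has average $1$ on $[y_-,y_+]$. Since $G'$ is positive, increasing and convex, there is $z\in(0,1)$ with
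$$G'(y_-)=1-z,\qquad G'(y_+)\ge1+z.$$
If $y_i=y_j=y_+$ with $i\neq j$, then $v=e_i-e_j$ violates \eqref{eq:hess}. So $y_+$ occurs once. Take $v=1$ at that coordinate and $v=-(1-z)/(k-1)$ at the others. The left side of \eqref{eq:hess} is then
$$\frac z{k-1}+\frac1{G'(y_+)}-1\le\frac z2-\frac z{1+z}<0,$$
a contradiction.

In both cases the $s_i$ are all equal and lie in $[b,\sigma)$, and $A_{ij}=x_1/(k-1)$. This proves (iii) and $J_k=\min\{J_{k-1},U_k\}$.

Since $\chi$ is increasing for $k\ge2$, we obtain $\Psi=\min\{\chi(2)+U_1,\min_{k\ge2}(\chi(k)+U_k)\}$. If $b>0$, then $\chi(2)=\chi(1)$. If $b=0$, the convex function in \eqref{eq:U} has nonnegative derivative at $s=0$, so $U_k=\frac k{k-1}\frac{\lambda^2}4$ and $U_2=U_1$. In either case $\Psi=\psi$.
\end{proof}

\subsection{Localization inequalities}
The nonbacktracking matrix of a symmetric $n\times n$ matrix $W$ is indexed by $[n]^2$ and given by $B_{(i,j),(k,l)}=W_{kl}\1_{j=k}\1_{i\ne l}$. Denote its spectral radius by $\rho(B)$. The following is a row-by-row form of the comparison in \cite[Section 4]{BBK}; see also \cite{ADK}. We write $\preceq$ for the order of quadratic forms.

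\begin{lemma}\label{lem:IB}
Let $W$ be real symmetric with zero diagonal and $|W_{ij}|\le\eta$. If $\mu>\max\{\eta,\rho(B)\}$, then
$$\pm W\preceq\mu I+\frac1{\mu-\eta}\diag\Big(\sum_jW_{ij}^2\Big).$$
\end{lemma}

\begin{proof}
Define $N(\mu)$ by
$$N_{ii}=1+\sum_j\frac{W_{ij}^2}{\mu^2-W_{ij}^2},\qquad N_{ij}=-\frac{\mu W_{ij}}{\mu^2-W_{ij}^2}\quad(i\ne j).$$
By the Ihara--Bass formula \cite[Lemma 4.1]{BBK}, for $\mu>\eta$ this matrix is singular exactly when $\mu$ is an eigenvalue of $B$. It tends to $I$ as $\mu\to\infty$, so it is positive definite in the stated range. The off-diagonal part of $\mu N$ is $-W-E$, where $E_{ij}=W_{ij}^3/(\mu^2-W_{ij}^2)$. Since $-E\preceq\diag(\sum_j|E_{ij}|)$, we get
$$W\preceq\mu I+\diag\Big(\sum_j\frac{W_{ij}^2(\mu+|W_{ij}|)}{\mu^2-W_{ij}^2}\Big)=\mu I+\diag\Big(\sum_j\frac{W_{ij}^2}{\mu-|W_{ij}|}\Big).$$
The same argument applies to $-W$.
\end{proof}

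The next lemma is a discrete version of the IMS localization formula for Schr\"odinger operators \cite[Section 3.1]{CFKS}.

\begin{lemma}\label{lem:IMS}
Let $A$ be symmetric and supported on the edges of a graph with vertex set $V$. Let $S\subset V$, let $r\ge1$ be an integer, and put $\cB=\{v:\dist(v,S)\le r\}$. If $\|A_{V\setminus S}\|\le\lambda$ and $\lambda_1(A_{\cB})\le\lambda$, then $\lambda_1(A)\le\lambda(1+2/r^2)$.
\end{lemma}

\begin{proof}
Give $v$ the level $l_v=\min\{\max\{\dist(v,S)-1,0\},r\}$. For a unit vector $u$ put
$$u'_v=u_v\cos\frac{\pi l_v}{2r},\qquad u''_v=u_v\sin\frac{\pi l_v}{2r}.$$
These vectors are supported on $\cB$ and $V\setminus S$ respectively, and $\|u'\|^2+\|u''\|^2=1$. The levels of adjacent vertices differ by at most one. Hence, with $A'_{vw}=A_{vw}\1_{l_v\ne l_w}$,
$$u^\top Au=u'^\top Au'+u''^\top Au''+\Big(1-\cos\frac\pi{2r}\Big)u^\top A'u .$$
The matrix $A'$ vanishes on the rows and columns in $S$. On $V\setminus S$ it equals $\frac12(A_{V\setminus S}-\Pi A_{V\setminus S}\Pi)$, where $\Pi=\diag((-1)^{l_v})$. So $\|A'\|\le\lambda$, and the claim follows from $1-\cos(\pi/2r)\le2/r^2$.
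\end{proof}

\begin{lemma}\label{lem:tree}
Let $\lambda>2\sqrt b$ and $m=m_b(\lambda)$. Let $A$ be symmetric and supported on the edges of a graph obtained by attaching rooted trees to the vertices of a set $T$. Suppose that $\sum_wA_{vw}^2\le b$ for all $v\notin T$, and that $s_i\ge\sum_{w\notin T}A_{iw}^2$ for all $i\in T$. If $\lambda_1(A_T+m\diag s)\le\lambda$, then $\lambda_1(A)\le\lambda$.
\end{lemma}

\begin{proof}
Each $v\notin T$ has a parent $v'$, and the edges $\{v,v'\}$ are exactly the edges not inside $T$. Summing the inequalities $2A_{vv'}u_vu_{v'}\le u_v^2/m+mA_{vv'}^2u_{v'}^2$ gives
$$u^\top Au\le u_T^\top(A_T+m\diag s)u_T+(m^{-1}+bm)\sum_{v\notin T}u_v^2\le\lambda\|u\|^2 .\qedhere$$
\end{proof}

\section{Upper tail large deviations: lower bound}\label{s:lb}

\begin{proposition}\label{prop:lb}
For every $\lambda>2\sqrt b$ and $\e>0$, and all large $n$,
$$\P(\lambda_1(H)\le\lambda)\le\exp\big(-n^{-\Psi(\lambda)-\e}\big).$$
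\end{proposition}

Fix $k\ge2$ with $\Psi(\lambda)=\chi(k)+J_k$. Split $[n]$ into a set $V_0$ of size $\lfloor n/L\rfloor$ and its complement $V_1$. We will plant a configuration in $V_0$ and use $V_1$ as the bulk. Let $\nu$ be the largest number of vertex-disjoint $k$-cliques of $X$ in $V_0$.

\begin{lemma}\label{lem:cliques}
Uniformly in $\varrho\in[0,1]$, we have $\E(1-\varrho)^\nu\le\exp(-\varrho\,n^{-\chi(k)-o(1)})$.
\end{lemma}

\begin{proof}
Let $k\ge3$, and let $N$ count the $k$-cliques in $V_0$. Classifying pairs of cliques by the size of their intersection gives
$$\frac{\E N^2}{(\E N)^2}\le C_k\sum_{j=0}^k|V_0|^{-j}p^{-\binom j2}\le n^{\chi(k)+o(1)},$$
because $\chi(j)\le\chi(k)$ for $0\le j\le k$. So $\P(\nu\ge1)\ge n^{-\chi(k)-o(1)}$. Now use $\E(1-\varrho)^\nu\le1-\varrho\,\P(\nu\ge1)$.

For $k=2$, take $\lfloor|V_0|/4\rfloor$ vertices of $V_0$ and try to match them, one at a time, to unused vertices in the rest of $V_0$. Given the past, each attempt succeeds with probability at least $\varrho_0:=1-(1-p)^{|V_0|/2}=n^{1-a-o(1)}$. Hence $\E(1-\varrho)^\nu\le(1-\varrho\varrho_0)^{\lfloor|V_0|/4\rfloor}$. This suffices, since $\chi(2)=a-2$.
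\end{proof}

\begin{lemma}\label{lem:columns}
Let $b>0$. Fix $s\in[0,\infty)^k$ and constants $0<\tau'<\tau$ and $C_0$. Let $R$ be a deterministic positive semidefinite matrix on $V_1$ with $\|R\|\le C_0$ and $\tr R\ge\tau|V_1|$. Let $h_1,\dots,h_k\in\R^{V_1}$ have i.i.d.\ coordinates distributed as $H_{12}$, and put $\Gamma_{ij}=h_i^\top Rh_j$. Then, uniformly in $R$,
$$\P(\Gamma\succeq\tau'\diag s)\ge n^{-\sum_ic_b(s_i)-o(1)}.$$
\end{lemma}

\begin{proof}
We may assume that $s_i\ge b$. By Lemma \ref{lem:cramer}, with probability at least $n^{-\sum c_b(s_i)-o(1)}$ every $h_i$ has $\|h_i\|^2\ge s_i$ and at most $L^2$ nonzero entries. Condition on lists of nonzero values with these properties. The positions of the values are then uniformly random, and independent for different $i$.

Fix $\tau''\in(\tau',\tau)$. The variable $\Delta_i=\sum_vh_i(v)^2R_{vv}$ lies in $[0,C_0\|h_i\|^2]$ and has mean at least $\tau\|h_i\|^2$. So with probability at least $((\tau-\tau'')/C_0)^k$ we have $\Delta_i\ge\tau''\|h_i\|^2$ for all $i$.

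Let $v,v'$ be the positions of two different items of the lists, belonging to the same vector or to different ones. Then $\E R_{vv'}^2\le2|V_1|^{-2}\tr R^2=O(1/n)$. There are at most $k^2L^4$ such pairs. So with probability $1-o(1)$, all of them satisfy $|R_{vv'}|\le n^{-1/4}$.

On the intersection of these two events, every $y\in\R^k$ satisfies
$$y^\top\Gamma y\ge\sum_iy_i^2\Delta_i-n^{-1/4}\Big(\sum_i|y_i|\,\|h_i\|_1\Big)^2\ge(\tau''-kL^2n^{-1/4})\sum_iy_i^2\|h_i\|^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lb}]
Let $(A,s)$ be a minimizer for $J_k$. If $b=0$, take $s=0$ by Corollary \ref{cor:b0}. Let $u$ be a unit vector with $u^\top(A+m\diag s)u\ge\lambda$, and choose signs $\varsigma_{ij}$ with $\varsigma_{ij}u_iu_j\ge0$. We may assume that $\varsigma_{ij}A_{ij}\ge0$, because an entry of the wrong sign can be replaced by zero.

Condition on $X_{V_0}$ and fix $\nu$ disjoint cliques, each labelled by $[k]$. Call such a clique $T$ \emph{heavy} if $\varsigma_{ij}H_{ij}>|A_{ij}|$ on all its edges. By \eqref{eq:tails}, this has probability $n^{-\sum_{i<j}g(A_{ij})+o(1)}$. It implies $u^\top H_Tu\ge u^\top Au$.

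If $b=0$, the last inequality is strict and $u^\top Au\ge\lambda$. So one heavy clique forces $\lambda_1(H)>\lambda$, and Lemma \ref{lem:cliques} finishes the proof.

Let $b>0$. Increase all coordinates of $s$ slightly, obtaining $s'$ with $\cE(A,s')\le J_k+\e/4$ and $u^\top(A+m\diag s')u>\lambda$. By continuity, there are $\bar\lambda>\lambda$ and $0<\tau'<\tau<m_b(\bar\lambda)$ such that
$$u^\top(A+\tau'\diag s')u>\bar\lambda.$$
Apply Lemma \ref{lem:sc} to $\varphi(x)=1/(\bar\lambda-\min\{x,\lambda\})$. Outside an event of probability $e^{-cn}$, either $\lambda_1(H_{V_1})>\lambda$, in which case $\lambda_1(H)>\lambda$, or the matrix $R=(\bar\lambda-H_{V_1})^{-1}$ satisfies the hypotheses of Lemma \ref{lem:columns} with $C_0=1/(\bar\lambda-\lambda)$. Condition also on $H_{V_1}$, in the second case.

For a clique $T$ put $h_i=(H_{iv})_{v\in V_1}$, $i\in T$. Call $T$ \emph{successful} if it is heavy and $\Gamma\succeq\tau'\diag s'$. The $\nu$ cliques are successful independently, each with probability at least $n^{-J_k-\e/3}$. If $T$ is successful, let $\tilde u$ equal $u$ on $T$, equal $R\sum_iu_ih_i$ on $V_1$, and vanish elsewhere. Then
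$$\tilde u^\top(H-\bar\lambda)\tilde u=u^\top(H_T+\Gamma-\bar\lambda)u>0,$$
so $\lambda_1(H)>\lambda$. By Lemma \ref{lem:cliques},
$$\P(\lambda_1(H)\le\lambda)\le e^{-cn}+e^{-x},\qquad x:=n^{-\Psi(\lambda)-\e/2}.$$
Since $\Psi\ge-1$, we have $n^{-O(1)}\le x\le n^{1-\e/2}$. So the right side is at most $e^{-x/2}$ for large $n$.
\end{proof}

\section{Upper tail large deviations: upper bound}\label{s:ub}

Fix $\bar b>b$ and $\ul$ with $2\sqrt{\bar b}<\ul<\lambda$. Fix also positive numbers $\bar\beta_\pm\ge\beta_\pm$. We write $\bar m$, $\bar g$, $\bar\cE$, $\bar J_k$ and $\bar\Psi$ for the objects defined with the parameters $(\bar b,\ul,\bar\beta_+,\bar\beta_-)$. Note that $np\le\bar bL$ for large $n$. For $\eta>0$, define the set of \emph{atypical} vertices by
$$S:=\Big\{i:\sum_jf(H_{ij})>\bar b\Big\},\qquad f(x):=x^2+\bar b\,\1_{|x|>\eta}.$$
If $i\notin S$, then $\sum_jH_{ij}^2\le\bar b$ and $\max_j|H_{ij}|\le\eta$.

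\subsection{Norm of the typical part}
We use the following case of \cite[Theorem 2.5]{BBK}. There are universal constants $C,c>0$ with this property. Let $W$ be a symmetric $n\times n$ matrix with independent centered entries on and above the diagonal. Suppose that $\E W_{ij}^2\le1/n$ and $|W_{ij}|\le1/q$, where $1\le q\le n^{1/10}$. Then its nonbacktracking matrix satisfies
\begin{equation}\label{eq:BBK}
\P(\rho(B)\ge x)\le Cn^{3-cq\log x}\qquad(x\ge1).
\end{equation}

\begin{lemma}\label{lem:bulk}
For every $\kappa>0$ there is $\eta>0$ such that $\P(\|H_{S^c}\|>\ul)\le n^{-\kappa}$ for large $n$.
\end{lemma}

\begin{proof}
Choose $\mu>\sqrt{\bar b}$ with $\mu+\bar b/\mu<\ul$. Then choose $\eta$ so small that $q:=\sqrt{\bar b}/(2\eta)\ge1$ and
$$\mu+\frac{\bar b}{\mu-2\eta}<\ul,\qquad cq\log\frac{\mu}{\sqrt{\bar b}}>\kappa+3.$$
Let $\hat H_{ij}=H_{ij}\1_{|H_{ij}|\le\eta}$ and $W=\hat H-\E\hat H$. Since $\xi$ is centered and satisfies \eqref{eq:tails},
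$$\|\E\hat H\|\le\frac{np}{\sqrt L}\,\E\big[|\xi|;\,|\xi|>\eta\sqrt L\big]=o(1).$$
Apply \eqref{eq:BBK} to $W/\sqrt{\bar b}$. With probability at least $1-n^{-\kappa}$, the nonbacktracking matrix of $W$ has spectral radius less than $\mu$. For $i\notin S$ we have $\sum_jW_{ij}^2\le\bar b+o(1)$. Restricting the inequality of Lemma \ref{lem:IB} to $S^c$ gives $\|W_{S^c}\|\le\mu+\bar b/(\mu-2\eta)+o(1)$. Finally, $H_{S^c}=\hat H_{S^c}$.
\end{proof}

\subsection{Sparsity of the atypical vertices}
We call a set of vertices connected if it induces a connected subgraph of $X$.

\begin{lemma}\label{lem:sparse}
Fix $\eta,\kappa>0$. There are positive integers $k_1,k_2$ such that, for every fixed $\ell$ and all large $n$, the following hold with probability at least $1-n^{-\kappa}$.
\begin{enumerate}
\item[(a)] Every connected set of at most $\ell$ vertices contains fewer than $k_1$ vertices of $S$.
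\item[(b)] Every set of $v\le\ell$ vertices spans fewer than $v+k_2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
By the first moment bound, (b) fails with probability at most $C_\ell\sum_{v\le\ell}n^vp^{v+k_2}\le n^{-k_2+o(1)}$. Take $k_2>\kappa$.

For (a), note that $Lf(\xi/\sqrt L)$ is at most $(1+\bar b/\eta^2)\xi^2$ and tends to $\xi^2$. Also $M(t)/t\to1$ as $t\downarrow0$. So we can fix a small $t>0$ such that
$$\gamma:=t\bar b-bM(t)>0,\qquad \sup_n\E e^{2tLf(\xi/\sqrt L)}<\infty,\qquad \E e^{tLf(\xi/\sqrt L)}\to1+M(t).$$
Fix a tree on at most $\ell$ vertices of $[n]$, with $k_1$ marked vertices, and condition on its edges being present. Consider the sum
$$\Sigma=\sum_{i\text{ marked}}\sum_jf(H_{ij}).$$
Each pair of tree vertices appears at most twice and contributes a bounded factor to $\E e^{tL\Sigma}$. The other pairs contribute at most $(1+p(M(t)+o(1)))^{k_1n}=n^{k_1bM(t)+o(1)}$. If all marked vertices are in $S$, then $\Sigma>k_1\bar b$. By Markov's inequality, this has conditional probability at most $n^{-k_1\gamma+o(1)}$. The expected number of marked trees is at most $C_\ell\sum_{v\le\ell}n^vp^{v-1}\le n^{1+o(1)}$. Take $k_1>(\kappa+1)/\gamma$.
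\end{proof}

\subsection{Bounded witnesses}
For $i\in T\subset[n]$ put $D_i^T:=\sum_{j\notin T}H_{ij}^2$. An \emph{$\ell$-witness} is a connected set $T$ such that
$$2\le|T|\le\ell\qquad\text{and}\qquad\lambda_1(H_T+\bar m\diag D^T)\ge\ul.$$

\begin{proposition}\label{prop:witness}
For every $\kappa>0$ there is $\ell$ such that, for large $n$, the following holds with probability at least $1-n^{-\kappa}$. Every $V\subset[n]$ with $\lambda_1(H_V)\ge\lambda$ contains an $\ell$-witness.
\end{proposition}

\begin{proof}
Choose an integer $r$ with $\ul(1+2/r^2)<\lambda$. Take $\eta,k_1,k_2$ from Lemmas \ref{lem:bulk} and \ref{lem:sparse}, applied with $\kappa+1$. Put
$$\ell_0=(2r+1)k_1,\qquad \ell=2+2(k_1+k_2+1)\ell_0,$$
and work on the event where the conclusions of both lemmas hold.

Let $\lambda_1(H_V)\ge\lambda$. Let $\cB$ be the $r$-neighborhood of $S\cap V$ in the graph $X_V$. Since $\|H_{V\setminus S}\|\le\ul$, Lemma \ref{lem:IMS} gives $\lambda_1(H_\cB)>\ul$. Hence some component $\cC$ of $X_\cB$ has $\lambda_1(H_\cC)>\ul$. In particular $|\cC|\ge2$.

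Every vertex of $\cC$ is joined to $S\cap\cC$ by a path in $\cC$ of length at most $r$. Therefore $S\cap\cC$ becomes connected if we link those of its vertices that are at distance at most $2r+1$ in $\cC$. If $|S\cap\cC|\ge k_1$, then $k_1$ of these vertices lie in a connected set of size at most $\ell_0$, contrary to (a). So $|S\cap\cC|<k_1$. It follows that a breadth-first spanning tree of $\cC$, rooted at a vertex of $S\cap\cC$, has depth at most $\ell_0$.

At most $k_2$ edges of $\cC$ lie outside this tree. Otherwise $k_2+1$ of them, together with the tree paths from their endpoints to the root, would contradict (b).

Let $T$ consist of the root, one of its children, and the tree paths from the root to the vertices of $S\cap\cC$ and to the endpoints of the edges outside the tree. Then $T$ is connected and $2\le|T|\le\ell$. The graph $X_\cC$ is obtained from $X_T$ by attaching trees, and the vertices of $\cC\setminus T$ are not in $S$. Since $\lambda_1(H_\cC)>\ul$, Lemma \ref{lem:tree} with the parameters $(\bar b,\ul)$ shows that $T$ is a witness.
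\end{proof}

\subsection{Counting witnesses}
For a connected set $T$ spanning $e(T)$ edges, define
$$\cost(T):=a\,e(T)-|T|+\bar\cE(H_T,D^T).$$
A connected graph with $v$ vertices, $e$ edges and clique number $k$ has $j:=e-\binom k2-(v-k)\ge0$, and
\begin{equation}\label{eq:entropy}
ae-v=\chi(k)+(a-1)(v-k)+aj\ge\chi(k).
\end{equation}
By Proposition \ref{prop:MS}, every witness therefore has cost at least $\bar\Psi$.

\begin{lemma}\label{lem:count}
Fix $\ell$ and $x\in\R$. The expected number of connected sets $T$ with $2\le|T|\le\ell$ and $\cost(T)\ge x$ is at most $n^{-x+o(1)}$.
\end{lemma}

\begin{proof}
Fix a set $T$ and condition on the graph $X_T$. The weights of its edges and the variables $D_i^T$ are independent. Let $0<\theta<1$. For an edge of $T$, the expectation $\E n^{\theta\bar g(H_{ij})}=\E e^{\theta\bar g(\xi)}$ is finite by \eqref{eq:tails}.

For $0\le t<1/(2\beta)$ we have $\E e^{tLD_i^T}\le e^{npM(t)}\le n^{\bar bM(t)}$. Hence $\P(D_i^T\ge s)\le n^{-c_{\bar b}(s)}$. Since $c_{\bar b}$ is continuous and nondecreasing, $\P(c_{\bar b}(D_i^T)\ge y)\le n^{-y}$ for $y\ge0$. Thus $\E n^{\theta c_{\bar b}(D_i^T)}\le1/(1-\theta)$.

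It follows that $\E n^{\theta\bar\cE(H_T,D^T)}$ is bounded in $n$. As $\theta<1$ is arbitrary, $\P(\bar\cE(H_T,D^T)\ge y)\le n^{-y+o(1)}$ for every real $y$. A given graph with $v$ vertices and $e$ edges therefore contributes at most
$$n^vp^e\,n^{-(x-ae+v)+o(1)}=n^{-x+o(1)}$$
to the expectation. There are boundedly many such graphs.
\end{proof}

Given $\e>0$, Lemma \ref{lem:lsc} allows us to choose the parameters so that $\bar\Psi\ge\Psi(\lambda)-\e$. For every fixed $\ell$, the number $N_\ell$ of $\ell$-witnesses then satisfies
\begin{equation}\label{eq:EN}
\E N_\ell\le n^{-\Psi(\lambda)+\e+o(1)}.
\end{equation}
Apply Proposition \ref{prop:witness} with $V=[n]$ and $\kappa>|\Psi(\lambda)|$, and let $\e\to0$. This gives
\begin{equation}\label{eq:ub}
\P(\cU_\lambda)\le n^{-\Psi(\lambda)+o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Proposition \ref{prop:lb} gives $\P(\cU_\lambda)\ge n^{-\max\{\Psi(\lambda),0\}-o(1)}$. Combine this with \eqref{eq:ub} and Proposition \ref{prop:gauss}(i).
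\end{proof}

\section{Structure conditioned on $\cU_\lambda$}\label{s:structure}

In this section we assume the hypotheses of Theorem \ref{thm:structure} and take $\bar\beta_\pm=1$. We first describe the witnesses of nearly minimal cost. Their size is not bounded uniformly as $(\bar b,\ul)\to(b,\lambda)$, so we need a statement that is uniform over graphs.

\begin{lemma}\label{lem:stable}
For every $\e>0$ there is $\gamma\in(0,1)$ with the following property. Let $b<\bar b<b+\gamma$ and $\lambda-\gamma<\ul<\lambda$. Let $F$ be a connected graph with $v\ge2$ vertices and $e$ edges. Let $(A,s)$ be a configuration with nonnegative entries, supported on $F$ and admissible for $(\bar b,\ul)$, such that
$$ae-v+\bar\cE(A,s)\le\psi(\lambda)+\gamma.$$
Then there are $k\in\cM(\lambda)$ and a $k$-clique $K$ containing every cycle of $F$, such that
$$|A_{ij}-\alpha_k|\le\e\quad(i\ne j\in K),\qquad\Big|s_i+\sum_{j\notin K}A_{ij}^2-\sigma_k\Big|\le\e\quad(i\in K).$$
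\end{lemma}

\begin{proof}
Consider any sequence of such data with $\gamma\to0$. It suffices to prove the conclusion along a subsequence. The energies are bounded, and hence so are the entries of $s$. By \eqref{eq:entropy} we may assume that $F$ has a fixed clique number $k\ge2$. By \eqref{eq:entropy}, Proposition \ref{prop:MS} and Lemma \ref{lem:lsc},
$$\chi(k)+J_k=\psi(\lambda),\qquad \bar\cE(A,s)\to J_k,$$
and eventually $j=0$ in \eqref{eq:entropy}. So $F$ is a $k$-clique with trees attached. Label this clique $[k]$, and color $F$ properly with $k$ colors so that $i\in[k]$ has color $i$.

Let $u\ge0$ be a unit top eigenvector of $A+\bar m\diag s$, and let $w_x=u_x^2$. Let $w_i'$ be the total mass of color $i$, and $s_i'$ the maximum of $s$ on that color. Put
$$\alpha^2=\sum_{x<y}A_{xy}^2,\qquad Q=\sum_{\{x,y\}\in E(F)}w_xw_y,\qquad Q'=\sum_{i<j}w'_iw'_j\ge Q.$$
Choose a nonnegative symmetric $k\times k$ matrix $A'$ with zero diagonal such that $\sum_{i<j}(A'_{ij})^2=\alpha^2$ and $\sum_{i<j}A'_{ij}\sqrt{w_i'w_j'}=\alpha\sqrt{Q'}$. Then
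\begin{equation}\label{eq:chain}
\begin{split}
\ul&\le u^\top Au+\bar m\sum_xs_xw_x\le2\alpha\sqrt Q+\bar m\sum_xs_xw_x\\
&\le2\alpha\sqrt{Q'}+\bar m\sum_is_i'w_i'\le\lambda_1(A'+\bar m\diag s').
\end{split}
\end{equation}
Also $\bar\cE(A',s')\le\bar\cE(A,s)$. By Lemma \ref{lem:lsc}, we may assume that $(A',s')$ converges to a minimizer for $J_k$.

Suppose that $k=2$. Then $F$ is a tree, our hypothesis forces $b>0$, and $1\in\cM(\lambda)$. By Proposition \ref{prop:gauss}(ii), $\alpha\to0$ and $\max_xs_x\to\sigma$. We take $K$ to be a single vertex at which $s$ is maximal.

Suppose that $k\ge3$, and put $K=[k]$. Since $\chi(k-1)<\chi(k)$, we have $J_k<J_{k-1}$. So $J_k=U_k$ and $k\in\cM(\lambda)$. By Proposition \ref{prop:gauss}(iii),
$$s_i'\to\sigma_k,\qquad\alpha^2\to\tbinom k2\alpha_k^2>0.$$
The limiting matrix has the simple top eigenvalue $\lambda$, with constant eigenvector. Thus every inequality in \eqref{eq:chain} becomes an equality in the limit, and
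$$w_i'\to\frac1k,\qquad Q'-Q\to0,\qquad u^\top Au\to(k-1)\alpha_k,\qquad\sum_xs_xw_x\to\sigma_k.$$

The difference $Q'-Q$ is the sum of $w_xw_y$ over nonadjacent pairs of different colors. No vertex outside $K$ lies in a triangle. So for distinct colors $i,j,l$,
$$(w_i'-w_i)\,w_j'w_l'\le Q'-Q.$$
Hence $w_i\to1/k$ for $i\in K$, and the mass outside $K$ tends to zero. It follows that $\frac1k\sum_{i\in K}s_i\to\sigma_k$. Together with $s_i\le s_i'\to\sigma_k$, this gives $s_i\to\sigma_k$ for $i\in K$.

By Cauchy--Schwarz, the edges not inside $K$ contribute $o(1)$ to $u^\top Au$. So $\sum_{i<j\in K}A_{ij}\to\binom k2\alpha_k$. Comparing with the limit of $\alpha^2$, we conclude that
$$\sum_{i<j\in K}(A_{ij}-\alpha_k)^2+\sum_{\{x,y\}\not\subset K}A_{xy}^2\to0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Write $\psi=\psi(\lambda)$. Take $\gamma$ from Lemma \ref{lem:stable}, and choose $\bar b,\ul$ as in that lemma, with $\ul>2\sqrt{\bar b}$ and $\bar\Psi\ge\psi-1$. Take $\ell$ from Proposition \ref{prop:witness} with $\kappa=\psi+1$. By Lemma \ref{lem:count}, an $\ell$-witness of cost at least $\psi+\gamma$ exists with probability at most $n^{-\psi-\gamma+o(1)}$.

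Next we count pairs consisting of an $\ell$-witness $T$ and a $4$-clique not contained in $T$. Suppose that they share $i\le3$ vertices. Choosing the other vertices of the clique and requiring its other edges to be present gives a factor $n^{4-i}p^{6-\binom i2}\le n^{-2+o(1)}$. Conditioning on these edges adds to each $D^T_x$ at most three independent terms of the form $\xi^2/L$. Since $c_{\bar b}(s+y)\le c_{\bar b}(s)+y/2$, the exponential moments in the proof of Lemma \ref{lem:count} remain bounded. So the expected number of pairs is at most $n^{-\bar\Psi-2+o(1)}\le n^{-\psi-1+o(1)}$.

Thus, outside an event of probability $n^{-\psi-\gamma+o(1)}$, the event $\cU_\lambda$ provides a witness $T$ of cost less than $\psi+\gamma$ that contains every $4$-clique of $X$. Apply Lemma \ref{lem:stable} to $F=X_T$, $A_{ij}=|H_{ij}|$ and $s=D^T$. The resulting clique $K$ has all the required properties. Finally, divide by $\P(\cU_\lambda)=n^{-\psi+o(1)}$.
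\end{proof}

\section{Lower tail large deviations}\label{s:lower}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $\Psi=\Psi(\lambda)$. In view of Propositions \ref{prop:gauss} and \ref{prop:lb}, it remains to show that
$$-\log\P(\lambda_1(H)<\lambda)\le n^{-\Psi+o(1)}.$$
For $\Psi>0$ this follows from \eqref{eq:ub}. So let $\Psi\le0$, fix $\e>0$, and put $N=\lceil n^{-\Psi+2\e}\rceil$.

For $\Lambda\subset[n]$, let $H^{(\Lambda)}$ be $H$ with the rows and columns in $\Lambda$ replaced by zero. By \eqref{eq:EN} and Markov's inequality, with probability at least $1/2$ the conclusion of Proposition \ref{prop:witness} holds and there are at most $N$ witnesses. Choosing one vertex from each witness then gives a set $\Lambda$ with $|\Lambda|\le N$ and $\lambda_1(H^{(\Lambda)})<\lambda$.

There are at most $(n+1)^N$ sets of size at most $N$. So some deterministic $\Lambda$ with $|\Lambda|\le N$ satisfies
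$$\P(\lambda_1(H^{(\Lambda)})<\lambda)\ge\tfrac12(n+1)^{-N}.$$
This event is independent of the edges that meet $\Lambda$. Those edges are all absent with probability at least $(1-p)^{nN}\ge e^{-2npN}$, and in that case $H=H^{(\Lambda)}$. Therefore
$$-\log\P(\lambda_1(H)<\lambda)\le\log2+N\log(n+1)+2npN\le n^{-\Psi+2\e+o(1)}.$$
Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:lln}]
Let $\lambda>2\sqrt b$. The terms with $k\ge3$ in \eqref{eq:psi} are positive. The minimum of the remaining terms is $c_b(\sigma)-1$ if $b>0$, by Proposition \ref{prop:gauss}(i), and it is $a-2+\lambda^2/2$ if $b=0$. By \eqref{eq:m}, $\lambda=\sigma/\sqrt{\sigma-b}$, and $\sigma$ increases from $2b$ to $\infty$ as $\lambda$ increases from $2\sqrt b$. Hence $\psi(\lambda)>0$ for $\lambda>\lambda_*$, while $\psi(\lambda)$ is negative and has the stated value for $2\sqrt b<\lambda<\lambda_*$. The first case of Theorem \ref{thm:lower} now follows from Theorem \ref{thm:general}.

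Let $0<\lambda<2\sqrt b$. Apply Lemma \ref{lem:sc} to $\varphi(x)=\min\{\max\{x-\lambda,0\},1\}$ to get $\P(\lambda_1(H)\le\lambda)\le e^{-cn}$. On the other hand, $X$ has no edges with probability $\exp(-O(n\log n))$. This proves the second case.

The corollary follows from Theorems \ref{thm:upper} and \ref{thm:lower}, together with $\lambda_1(H)\ge0$.
\end{proof}

\appendix
\section{Key estimates}

In both lemmas $b>0$, and $V\subset[n]$ is a deterministic set with $|V|/n\to1$.

\begin{lemma}\label{lem:cramer}
Let $h\in\R^V$ have i.i.d.\ coordinates distributed as $H_{12}$. For every $s\ge b$,
$$\P\big(\|h\|^2\ge s\text{ and }h\text{ has at most }L^2\text{ nonzero entries}\big)\ge n^{-c_b(s)-o(1)}.$$
\end{lemma}

\begin{proof}
The variable $L\|h\|^2$ is the sum of a $\mathrm{Bin}(|V|,p)$ number of independent copies of $\xi^2$. Uniformly in $j\le L^2$, the ratio of the $\mathrm{Bin}(|V|,p)$ and $\mathrm{Poi}(|V|p)$ probabilities of $j$ tends to one. The Poisson variable exceeds $L^2$ with probability at most $e^{-L^2}$. So it suffices to bound from below the probability that the Poisson sum is at least $sL$.

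That sum stochastically dominates a sum of $\lfloor|V|p/b\rfloor=(1+o(1))L$ i.i.d.\ compound Poisson variables with logarithmic Laplace transform $bM(t)$. The Legendre transform of $bM$ agrees with the continuous function $c_b$ on $[b,\infty)$. The claim follows from the lower bound in Cram\'er's theorem \cite[Theorem 2.2.3]{DZ}.
\end{proof}

\begin{lemma}\label{lem:sc}
Let $\mu_b$ be the semicircle law on $[-2\sqrt b,2\sqrt b]$. Let $\varphi$ be bounded, continuous and monotone, and let $\delta>0$. There is $c>0$ such that, for large $n$,
$$\P\Big(\Big|\frac1{|V|}\tr\varphi(H_V)-\int\varphi\,d\mu_b\Big|>\delta\Big)\le e^{-cn}.$$
\end{lemma}

\begin{proof}
The entries above the diagonal are independent and centered, with variance $(b+o(1))/n$. They satisfy Lindeberg's condition: for every $\eta>0$,
$$n\,\E\big[H_{12}^2;\,|H_{12}|>\eta\big]=\frac{np}L\,\E\big[\xi^2;\,|\xi|>\eta\sqrt L\big]\to0.$$
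By the semicircle law under this condition \cite[Theorem 2.9]{BS}, for which the zero diagonal is immaterial, $|V|^{-1}\E\tr\varphi(H_V)\to\int\varphi\,d\mu_b$. Changing one row and the corresponding column is a perturbation of rank at most two. By interlacing, it changes $\tr\varphi(H_V)$ by at most $4\|\varphi\|_\infty$. Apply the bounded differences inequality to the independent vectors $(H_{ij})_{j\in V,\,j<i}$, $i\in V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles. Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 49 (2021), 1347--1401.

\bibitem{AB} F. Augeri and A. Basak. Large deviations of the largest eigenvalue of supercritical sparse Wigner matrices. \emph{Ann. Probab.} 54 (2026), 489--565. arXiv:2304.13364.

\bibitem{AGH} F. Augeri, A. Guionnet and J. Husson. Large deviations for the largest eigenvalue of sub-Gaussian matrices. \emph{Comm. Math. Phys.} 383 (2021), 997--1050.

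\bibitem{BS} Z. Bai and J. W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Second edition, Springer, 2010.

\bibitem{Basak} A. Basak. Upper tail of the spectral radius of sparse Erd\H{o}s--R\'enyi graphs. \emph{Probab. Theory Related Fields} 187 (2023), 885--947.

\bibitem{BDG} G. Ben Arous, A. Dembo and A. Guionnet. Aging of spherical spin glasses. \emph{Probab. Theory Related Fields} 120 (2001), 1--67.

\bibitem{BBK} F. Benaych-Georges, C. Bordenave and A. Knowles. Spectral radii of sparse random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 2141--2161. arXiv:1704.02945.

\bibitem{BBG} B. B. Bhattacharya, S. Bhattacharya and S. Ganguly. Spectral edge in sparse random graphs: upper and lower tail large deviations. \emph{Ann. Probab.} 49 (2021), 1847--1885.

\bibitem{CDG} N. A. Cook, R. Ducatez and A. Guionnet. Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices. arXiv:2302.14823.

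\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{GHN} S. Ganguly, E. Hiesmayr and K. Nam. Spectral large deviations of sparse random matrices. \emph{J. Lond. Math. Soc.} (2024). arXiv:2206.06954.

\bibitem{GN} S. Ganguly and K. Nam. Large deviations for the largest eigenvalue of Gaussian networks with constant average degree. \emph{Probab. Theory Related Fields} 184 (2022), 613--679. Numbering refers to the February 2021 version of arXiv:2102.08364.

\bibitem{GH} A. Guionnet and J. Husson. Large deviations for the largest eigenvalue of Rademacher matrices. \emph{Ann. Probab.} 48 (2020), 1436--1465.

\bibitem{MS} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965), 533--540.

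\bibitem{Nik} V. Nikiforov. Some inequalities for the largest eigenvalue of a graph. \emph{Combin. Probab. Comput.} 11 (2002), 179--189.

\bibitem{TY} K. Tikhomirov and P. Youssef. Outliers in spectrum of sparse Wigner matrices. \emph{Random Structures Algorithms} 58 (2021), 517--605.

\end{thebibliography}

\end{document}
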